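# Exponentially Small Masses from Dynamically Stabilized Dual Breathers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwata and Takei proposed that symmetric dual breathers of the double-well Klein–Gordon equation are stable and generate tiny masses without fine-tuning. We prove a corrected and quantitative version of this proposal for the full field equation on a long circle. We construct two branches of dual breathers, which are exact periodic solutions when the period is commensurate with the length. We compute their two light masses explicitly and show that the signs of the squared masses decide stability against all perturbations. For asymptotically two thirds of all lengths $L$, and a window of amplitudes of fixed relative width, breathing converts the tachyon of the static configuration into a mode of real mass $m\asymp m_0e^{-m_0L/4}$, where $m_0$ is the vacuum mass. This mode persists in the nonlinear equation for any prescribed power of $m_0/m$ in time. The averaged curvature of the potential does not cancel in these states.

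## 1 Introduction

Spontaneous breaking of a discrete symmetry produces no Goldstone boson. In real $\phi^4$ theory every excitation of a vacuum has frequency at least $m_0$, so a much smaller mass must come from a nontrivial background.

Iwata and Takei [1] suggested such a background: an oscillating state on a circle in which both vacua coexist, called the symmetric dual breather. They inferred its stability from simulations. They also argued that, at larger amplitude, the time average of $V''(\phi)$ tends to zero and leaves a tiny mass. Neither statement is proved in [1], and the mass is not evaluated.

The static state with the same symmetry is the kink–antikink sphaleron of Manton and Samols [2], which has one negative mode [3]. The work closest to ours is by Navarro-Obregón and Queiruga [4]. Using simulations and a leading-order balance of forces, they found that excited internal modes can temporarily arrest the collapse of a sphaleron. The effect recalls Kapitza's pendulum [5]. The oscillation of a single kink and its second-harmonic radiation were analyzed in [6,7].

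In this paper we construct the dual breathers and analyze their entire Floquet spectrum. In units where $m_0\simeq2$, the kink–antikink separation acquires the squared mass
$$M^2\simeq-\frac34\varepsilon^2\mp\frac34\varepsilon a^2+\frac{9\sqrt2\,\pi^2}{\sinh^2(\sqrt2\pi)}\,\frac{a^4}{\sin2\vartheta}.$$
Here $a$ is the breathing amplitude, $\varepsilon\simeq16e^{-m_0L/4}$ and $\vartheta\simeq m_0L/(2\sqrt2)+\arctan\sqrt2$. The first term is the known static tachyon, and the second is a force of the type identified in [4]. The third is carried by radiation, and is of the same order as the others when $a^2\sim\varepsilon$. To our knowledge the complete formula, the stability criterion and the proof of stabilization are new.

Sec. 2 sets up the model. Sec. 3 constructs the breathers and reduces their fluctuation problem. Sec. 4 states and proves the main theorem and classifies the regimes. Sec. 5 concludes.

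## 2 Dual breathers in the scalar field

### 2.1 Theoretical Model

Consider $\phi_{tt}-\phi_{xx}+\mu^2\phi+\lambda\phi^3=0$, with $\mu^2<0<\lambda$, on a circle of length $L>2\pi/|\mu|$. The vacua are $\pm\phi_v=\pm|\mu|/\sqrt\lambda$, and $m_0=\sqrt2|\mu|$.

Define the elliptic modulus $k$ by $|\mu|L=4K\sqrt{1+k^2}$, where $K=K(k)$ is the complete elliptic integral. Measure $\phi$ in units of $\phi_v\sqrt{2k^2/(1+k^2)}$, and $x,t$ in units of $\sqrt{1+k^2}/|\mu|$. The equation becomes
$$u_{tt}-u_{xx}-(1+k^2)u+2k^2u^3=0,\qquad x\in\mathbb R/4K\mathbb Z.\tag{1}$$
As $L\to\infty$,
$$\varepsilon:=1-k^2\sim16e^{-2K}\sim16e^{-m_0L/4}.$$
By a mass we mean the frequency of a normal mode at rest. A frequency $M$ in (1) corresponds to the physical mass $m\sim m_0M/2$.

### 2.2 Static Phase Coexistence and Its Spectrum

The sphaleron is $u=\operatorname{sn}x$. Its fluctuation operator is the Lamé operator
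$$H=-\partial_x^2+6k^2\operatorname{sn}^2x-(1+k^2).$$
The lowest eigenvalues are as follows [3].

| $n$ | Eigenfunction | $\lambda_n$ | Motion of the kinks |
|---|---|---|---|
| 0 | $e>0$ | $1+k^2-2\sqrt{1-k^2+k^4}\sim-\frac34\varepsilon^2$ | separation |
| 1 | $\operatorname{cn}\operatorname{dn}$ | $0$ | translation |
| 2 | $\operatorname{sn}\operatorname{dn}$ | $3-3\varepsilon$ | breathing in phase |
| 3 | $\operatorname{sn}\operatorname{cn}$ | $3$ | breathing in antiphase |

All other eigenvalues are at least $\lambda_4=1+k^2+2\sqrt{1-k^2+k^4}=4-O(\varepsilon)$.

On $[0,K]$ we have $1-\operatorname{sn}^2\le\operatorname{sn}'\le1-k^2\operatorname{sn}^2$, and hence $\tanh x\le\operatorname{sn}x\le k^{-1}\tanh x$. On this interval, therefore, $H=H_\infty+O(\varepsilon)$, where $H_\infty=-\partial_x^2+4-6\operatorname{sech}^2x$.

For $\xi>0$, the equation $H_\infty E=(4+\xi^2)E$ has the standard solution
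$$E_\xi=\mathsf C_\xi+i\mathsf S_\xi=e^{i\xi x}\,\frac{\xi^2+1-3\tanh^2x+3i\xi\tanh x}{\sqrt{(\xi^2+1)(\xi^2+4)}}.$$
Here $\mathsf C_\xi$ is even, $\mathsf S_\xi$ is odd, and their Wronskian is $\xi$. Also $|E_\xi|\le1$, since $|E_\xi|^2$ is convex in $\tanh^2x$ and is at most 1 at both ends. With $\eta(\xi)=\arctan(1/\xi)+\arctan(2/\xi)$,
$$\big(E_\xi,\;E_\xi'/\xi\big)(K)=(1,i)\,e^{i(\xi K+\eta(\xi))}+O(\varepsilon/\xi).\tag{2}$$

### 2.3 The Two Dual Breather Modes

The superposition used as a definition in [1] vanishes identically, because its two terms are opposite. We define dual breathers instead by their symmetry and leading oscillation:
$$U(x,\tau)=\operatorname{sn}x+a\,\psi(x)\cos\tau+\cdots,\qquad\tau=\omega t.$$

- The **in-phase** branch, $\sigma=+1$, has $\psi=\operatorname{sn}\operatorname{dn}$. It has the symmetry of the Regime II data of [1].
- The **antiphase** branch, $\sigma=-1$, has $\psi=\operatorname{sn}\operatorname{cn}$.

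We write $\tilde\psi$ for the other of these two eigenfunctions.

Let $\mathsf R_1$ be the reflection $x\mapsto-x$. Let $\mathsf R_2$ be $x\mapsto2K-x$, combined with $\tau\mapsto\tau+\pi$ when $\sigma=-1$. We require $U$ to be even in $\tau$, odd under $\mathsf R_1$ and even under $\mathsf R_2$.

A fluctuation $e^{i\nu t}v(x,\tau)$, with $v$ periodic in both variables, obeys $P(\nu)v=0$, where
$$P(\nu)=(\omega\partial_\tau+i\nu)^2+H+W,\qquad W=6k^2(U^2-\operatorname{sn}^2).$$
If there is a solution $v\neq0$, we call $\nu$ a Floquet exponent. It is defined modulo $\omega$.

The product of $e^{il\tau}$ and the $n$-th eigenfunction of $H$ will be called the *site* $(l,n)$. In this basis $P(\nu)=D(\nu)+W$, where $D$ is diagonal with entries
$$D_{ln}(\nu)=\lambda_n-(l\omega+\nu)^2.$$
We give $D$ its maximal domain, so that $P(\nu)^*=P(\bar\nu)$.

The operator $P(\nu)$ preserves four parity sectors. Each contains one or two *light sites*, at which $D_{ln}(0)$ nearly vanishes.

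| Sector | $(\mathsf R_1,\mathsf R_2)$ | Light sites |
|---|---|---|
| separation | $(+,+)$ | $e$ |
| translation | $(+,-)$ | $\operatorname{cn}\operatorname{dn}$ |
| phase | $(-,+)$ | $\psi e^{\pm i\tau}$ |
| beat | $(-,-)$ | $\tilde\psi e^{\pm i\tau}$ |

Within a sector we work on $[0,K]$, where each harmonic satisfies Dirichlet or Neumann conditions. The inner product is the $\tau$-average of $\int_0^K$, and $\|e\|=1$.

## 3 Methods

### 3.1 Asymptotic Settings and Nonresonant Lengths

Fix an integer $N\ge3$ and let $K$ be large, depending on $N$. Set
$$\gamma=e^{-\log^3K},\qquad\delta=\gamma^2,\qquad0<a\le e^{-\sqrt K},\qquad\rho=\varepsilon+a^2.$$
We write $X\lesssim Y$, or $X=\tilde O(Y)$, if $|X|\le\gamma^{-C}Y$ with $C$ depending only on $N$. Every positive power of $\rho$ is eventually smaller than every power of $\gamma$.

For integers $j\ge2$, let $\xi_j\ge0$ solve $\xi K+\eta(\xi)=j\pi/2$, and put $\varpi_j=\sqrt{4+\xi_j^2}$. In particular $\varpi_2=2$. We call $K$ **$N$-good** if, for all $j,j'$,
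$$|\varpi_j-l\sqrt3|\ge\gamma\quad(l\le9N),\qquad|\varpi_j+\varpi_{j'}-l\sqrt3|\ge\gamma\quad(l<N).\tag{3}$$
Since $\varpi_j\ge2$, the first condition is automatic for $l\le1$ and the second for $l\le2$.

**Lemma 1.** *For each $n\ge4$ there is a $j$ with $\lambda_n=\varpi_j^2+O(\sqrt\varepsilon)$, uniformly in $n$. The values $K\in[X,X+1]$ that are not $N$-good lie in $O(X^2)$ intervals of length $O(X\gamma)$.*

*Proof.* If $\lambda_n\le4+\sqrt\varepsilon$, take $j=2$. Otherwise write $\lambda_n=4+\xi^2$, and express an eigenfunction of definite parities as $c_1\mathsf C_\xi+c_2\mathsf S_\xi$ by variation of constants. The vector $c$ starts at $(1,0)$ or $(0,1)$ and satisfies $|c'|\le C\varepsilon|c|/\xi$. By (2), the boundary condition at $K$ forces $\xi K+\eta(\xi)=j\pi/2+O(K\varepsilon/\xi)$. Since $|\eta'|\le3/2$, this gives $\xi^2=\xi_j^2+O(\varepsilon)$.

Only $O(X^2)$ of the conditions (3) can fail on $[X,X+1]$. Each $\varpi_j$ is nonincreasing in $K$, because $d\xi_j/dK=-\xi_j/(K+\eta')$. Where a condition fails, one of its frequencies exceeds $5/2$ and has slope at most $-c/X$. ∎

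Thus good lengths have asymptotically full density. If $K$ is good and $|\omega^2-3|\le e^{-\sqrt K}$, then
$$|D_{ln}(0)|\ge\gamma\quad\text{at all non-light sites with }|l|\le9N.\tag{4}$$
The case $l=2$ of (3) also gives $|\sin2\vartheta|\ge\gamma$, where
$$\vartheta=2\sqrt2K+\eta(2\sqrt2)=2\sqrt2K+\arctan\sqrt2.$$

### 3.2 Construction of the Breathers

Let $f=3k^2\psi^2\operatorname{sn}$. Define $h_0=-H^{-1}f$ and $h_2=-(H-4\omega^2)^{-1}f$, with a Dirichlet condition at $0$ and a Neumann condition at $K$.

**Lemma 2.** *For $N$-good $K$ and either branch, there are $\omega^2=3+\tilde O(\rho)$ and a symmetric periodic function*
$$U=\operatorname{sn}x+a\psi\cos\tau+a^2(h_0+h_2\cos2\tau)+\tilde O(a^3)\tag{5}$$
*that solves (1) up to a residual which, together with its $\tau$-derivative, is at most $a^{9N}$ in $H^1$. The remainder bound in (5) also holds after up to two derivatives in each of $x$ and $\tau$. The harmonics satisfy*
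$$\|U_l\|_{H^1},\ \|W_l\|_\infty\le(a/\gamma^2)^{|l|}\quad(l\ne0),\qquad\|W_0\|_\infty\lesssim a^2.\tag{6}$$

*Proof.* We use Lyapunov–Schmidt reduction. Write $U=\operatorname{sn}+w$ and $w=a\psi\cos\tau+z$, with $z\perp\psi\cos\tau$. Equation (1) reads
$$D(0)w+\mathcal N(w)=0,\qquad\mathcal N(w)=6k^2w^2\operatorname{sn}+2k^2w^3.$$
We project it onto the harmonics $|l|\le9N$.

For $0<\theta\le1$, the norm $\|w\|_\theta=\sum_l\theta^{-|l|}\|w_l\|_{H^1}$ is submultiplicative up to an absolute constant. The $H^1$ norm is uniformly equivalent to $\|(H+1)^{1/2}\cdot\|$. So by (4), $D(0)^{-1}$ has norm $O(1/\gamma)$ on the truncated symmetric functions orthogonal to $\psi\cos\tau$.

For every $\theta\in[a/\gamma^2,1]$, the equation for $z$ is therefore a contraction on the ball $\|z\|_\theta\le\gamma^2$. These balls are nested, so the fixed point does not depend on $\theta$.

The choice $\theta=a/\gamma^2$ gives (6). It also bounds the discarded harmonics of $\mathcal N(w)$, which form the residual. The choice $\theta=1/2$ gives $z=\tilde O(a^2)$, and one iteration gives (5).

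The remaining scalar equation is $\omega^2=\lambda_\psi+\tilde O(a^2)$, where $\lambda_\psi$ is the eigenvalue of $\psi$. There is no term of order $a$ because $\cos^3\tau$ has mean zero. Both sides are continuous on $|\omega^2-3|\le e^{-\sqrt K}$, so the intermediate value theorem gives a solution. Finally, the differential equation bounds the second $x$-derivative of the remainder in $H^1$. ∎

### 3.3 Exactly Periodic Solutions

Commensurate periods are a classical way to avoid small divisors [8]. To control the divisors uniformly in $L$ we use the following special case of Baker's theorem [9].

Let $\alpha_1\ne0$ and $\alpha_2$ lie in a number field of degree at most 8 and have heights at most $B$, where $B\ge4$. If $\alpha_2$ is irrational, then, with principal logarithms,
$$|\log\alpha_1+\alpha_2\log(-1)|\ge e^{-C\log^2B}.\tag{7}$$
That the left side is nonzero is the Gelfond–Schneider theorem.

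**Lemma 3.** *Let $r=p/q$ be rational, with $K_r=\pi r/(2\sqrt3)$ large and $q\le K_r^3$. For each $0<a\le\frac12e^{-\sqrt{K_r}}$ and either branch, there is a $3$-good $K=K_r+\tilde O(\rho)$ for which Lemma 2 holds with $\omega=\pi r/(2K)$ and zero residual.*

*Proof.* Let $|K-K_r|\le e^{-\sqrt{K_r}}$, $\kappa=\pi/(2K)$ and $\omega=r\kappa$. We show that (4) holds for every $l$.

Suppose $2\le l<K^5$, and put $\xi=\sqrt{3l^2-4}$. Then $2i(\xi K_r+\eta(\xi)-j\pi/2)$ is the linear form in (7), with
$$\alpha_1=\frac{(\xi+i)(\xi+2i)}{(\xi-i)(\xi-2i)},\qquad\alpha_2=\frac{r\xi}{\sqrt3}-j.$$
The number $\alpha_2$ is irrational, since $3$ divides $3(3l^2-4)$ exactly once. For the relevant $j$, the heights are at most $K^C$. Hence $|\varpi_j-l\sqrt3|\ge e^{-C\log^2K}\gg\gamma$, first at $K_r$ and then throughout our interval. This proves $3$-goodness and, by Lemma 1, (4) for these $l$.

Suppose $l\ge K^5$. Since $\xi\eta(\xi)\le3$, Lemma 1 gives, for $n\ge4$,
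$$D_{ln}(0)=\kappa^2(j^2-l^2r^2)+4+O(1/K).$$
The first term either vanishes or has modulus at least $\kappa l\omega/q\ge K$. In both cases $|D_{ln}(0)|\ge1$.

The contraction of Lemma 2 now works without truncation. After rescaling $x$ to a fixed circle, $D(0)^{-1}$ is uniformly bounded and strongly continuous in $K$. The fixed point is therefore continuous in $K$. The scalar equation $(\pi r/2K)^2=3+\tilde O(\rho)$ is solved for $K$ by the intermediate value theorem. ∎

For a fixed denominator $q\asymp X^3$, each excluded interval of Lemma 1 affects at most one $K_r\in[X,X+1]$. So for any $N$, all but a fraction $O(1/X)$ of these exact solutions have $N$-good length.

### 3.4 Finite-dimensional Reduction

The next lemma combines a Krein-signature argument with exponential weights of Combes–Thomas type [10]. Put $y=\operatorname{Im}\nu$ and $\Omega_l=l\omega+\operatorname{Re}\nu$.

**Lemma 4.** *Let $|\nu|\le2$. Suppose $|l_\pm|\le9N+1$ and $\pm\Omega_{l_\pm}\ge\delta/2$. Let $\mathcal H_+$ be the sites with $l\ge l_+$, and $\mathcal H_-$ those with $l\le l_-$. Let $\mathcal F$ be a set of sites with $l_-<l<l_+$ on which $|D_{ln}(\nu)|\ge\delta^3$.*

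*Then the compression of $P(\nu)$ to $\mathcal F$ has an inverse $R$ with $\|R\|\lesssim1$. The Schur complement $\mathcal S=D+W-WRW$ on the remaining sites has two properties.*

1. *A block joining two sets whose harmonics differ by at least $d$, where $1\le d\le18N+2$, has norm $\lesssim a^d$.*
2. *If $y\ne0$, the diagonal blocks on $\mathcal H_\pm$ have inverses of norm $\lesssim1/|y|$.*

*Proof.* The norm $\|X\|_*=\sum_m\theta^{-|m|}\sup_l\|X_{l+m,l}\|$ is submultiplicative. Take $\theta=\gamma^{-9}a$. Then (6) gives $\|W\|_*\le\delta^3/2$. The Neumann series gives $\|R\|_*\le2\delta^{-3}$ and $\|W-WRW\|_*\le1$, which proves the first property.

Next, $R-R^*=4iyR\,\Omega R^*$, and $\Omega$ is bounded on $\mathcal F$. For $z$ supported in $\mathcal H_+$ or in $\mathcal H_-$, it follows that
$$\operatorname{Im}\langle\mathcal Sz,z\rangle=-2y\Big(\sum_l\Omega_l\|z_l\|^2+\tilde O(a^2)\|z\|^2\Big).$$
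The modulus of this is at least $\delta|y|\|z\|^2/2$. The same bound holds for the adjoint, which proves the second property. ∎

Let $P^\flat(\nu)$ be the compression of $P(\nu)$ to $|l|\le9N$. For $|\nu|\le2\delta$, (4) allows us to eliminate its non-light sites. In each sector this leaves an analytic $1\times1$ or $2\times2$ matrix on the light sites,
$$A(\nu)=D(\nu)+\tilde O(a^2).$$
There is no term of order $a$, because the light sites of a sector differ by $0$ or $2$ harmonics.

The matrix $A(\nu)$ is Hermitian for real $\nu$, and the symmetry $\tau\mapsto-\tau$ makes its determinant even. Thus $\det A(\nu)=\Phi(\nu^2)$, where $\Phi$ is analytic, is real on the real axis, and has $\Phi(0)=\tilde O(\rho)$. For $|\zeta|\le\delta^2$, Cauchy's estimate gives
$$\Phi'(\zeta)=-1+\tilde O(\rho)\quad(1\times1),\qquad\Phi'(\zeta)=-12+2\zeta+\tilde O(\rho)\quad(2\times2).$$
Hence $\Phi$ has exactly one zero $\nu_*^2$ in this disc. The zero is real, and
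$$\nu_*^2=-\frac{\det A(0)}{\Phi'(0)}\big(1+\tilde O(\rho)\big),\qquad|\det A(\nu)|\ge\tfrac12|\nu^2-\nu_*^2|\quad(|\nu|\le\delta).\tag{8}$$

We denote this zero by $M^2$ in the separation sector and by $M_b^2$ in the beat sector.

The other two sectors contain $U_x$ and $U_\tau/a$, whose light components have size of order one. Differentiating the equation for $U$ and using (6) shows that $P^\flat(0)$ maps these functions to $\tilde O(a^{9N-1})$. So $|\nu_*^2|\le a^{8N}$ in the translation and phase sectors.

## 4 Results and Discussion

### 4.1 Dynamical Mass Generation

From now on $\xi=2\sqrt2$, and we drop this index from $E,\mathsf C,\mathsf S$. Put $f_\infty=3\tanh^3x\operatorname{sech}^2x$, and define
$$g=\frac{9\sqrt2\,\pi^2}{\sinh^2(\sqrt2\pi)},\qquad b=\frac{57}{35}+6\sqrt2\iint_{0<x<x'}(f_\infty\mathsf S)(x)\,(f_\infty\mathsf C)(x')\,dx\,dx'.$$
Since $|E|\le1$ and $\int_0^\infty f_\infty=3/4$, the double integral has modulus at most $9/32$. Thus
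$$0.069<g<0.070,\qquad-0.76<b<4.02.\tag{9}$$

**Theorem.** *Fix $N\ge3$. Let $K$ be large and $N$-good, let $0<a\le e^{-\sqrt K}$, and let $U$ be a dual breather from Lemma 2 or Lemma 3.*

**(a) Masses.** *The two light squared masses are*
$$M^2=-\frac34\varepsilon^2-\frac34\sigma\varepsilon a^2+\frac{g\,a^4}{\sin2\vartheta}+\tilde O(\rho^{5/2}),\tag{10}$$
$$M_b^2=\frac1{12}\Big[3\sigma\varepsilon+(g\cot\vartheta-b)a^2\Big]\Big[3\sigma\varepsilon+\frac{2g\,a^2}{\sin2\vartheta}\Big]+\tilde O(\rho^{5/2}).\tag{11}$$

**(b) Instability.** *If $M^2\le-4a^{2N}$, there is a Floquet exponent within $a^N$ of $-i|M|$, and hence an exponentially growing fluctuation. The same holds for $M_b$.*

**(c) Linear stability.** *If $M^2\ge0$ and $M_b^2\ge0$, every Floquet exponent satisfies $|\operatorname{Im}\nu|\lesssim a^N$.*

**(d) Nonlinear persistence.** *Under the hypothesis of (c), there is a periodic function $v_*=e+\tilde O(a)$ with the following property. For real $|\beta|\le a^{4N}$, set*
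$$U_\beta=U+\beta\operatorname{Re}\big(e^{iMt}v_*\big).$$
*Every solution of (1) whose data lie within $a^{8N}$ of those of $U_\beta$ in $H^1\times L^2$ stays within $a^{5N}$ of $U_\beta$ for $0\le t\le a^{1/2-N}$.*

No symmetry is imposed on the perturbations. For $\beta=a^{4N}$ the error in (d) is much smaller than the oscillation, so true solutions exhibit the frequency $M$.

### 4.2 Derivation of the Masses

**Second-order profiles.** On both branches $f=f_\infty+O(\varepsilon)$ on $[0,K]$. Direct differentiation gives
$$H_\infty\big(\tfrac12\tanh x\operatorname{sech}^2x-\tfrac34x\operatorname{sech}^2x\big)=-f_\infty.$$
This profile, known from [7], meets either boundary condition at $K$ up to $\tilde O(\varepsilon)$. Hence $h_0(K)=\tilde O(\varepsilon)$. To the same accuracy,
$$Q_0:=\langle H^{-1}f,f\rangle=\frac5{56},\qquad I:=\int_0^K\psi^4=\frac2{35},\qquad\int_0^K\psi^2=\frac13.$$

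The second harmonic is governed by $\Gamma=\int_0^\infty f_\infty\mathsf S$. Let $J_n=\int_{\mathbb R}e^{i\xi x}\operatorname{sech}^nx\,dx$. Then $J_2=\pi\xi/\sinh(\pi\xi/2)$, $J_4=2J_2$ and $J_6=\frac{12}5J_2$. Inserting a factor $\tanh x$ in the integrand multiplies $J_n$ by $i\xi/n$. Therefore
$$2i\Gamma=\int_{\mathbb R}f_\infty E=\frac{i\xi}{2\sqrt3}\Big[3J_2-\tfrac34J_4-\tfrac12J_6+3(J_2-2J_4+J_6)\Big].$$
This gives $\Gamma=-\sqrt3\pi/\sinh(\sqrt2\pi)$, so that $g=3\sqrt2\,\Gamma^2$.

By (2) and (4), the Green function of $H-4\omega^2$ with a Dirichlet condition at $0$ is
$$\xi^{-1}\mathsf S(x_<)\big[\mathsf C(x_>)+\chi\,\mathsf S(x_>)\big]+\tilde O(\rho).$$
Here $\chi=\tan\vartheta$ for a Neumann condition at $K$, and $\chi=-\cot\vartheta$ for a Dirichlet condition. Let $Q_{\rm N}$ and $Q_{\rm D}$ be the corresponding values of $\langle(H-4\omega^2)^{-1}f,f\rangle$. Up to $\tilde O(\rho)$,
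$$h_2(K)=-\frac{\Gamma}{\xi\cos\vartheta},\qquad12Q_{\rm N}=b-\frac{57}{35}+g\tan\vartheta,\qquad12Q_{\rm D}=b-\frac{57}{35}-g\cot\vartheta.\tag{12}$$

**Separation sector.** On $[0,K]$, the function $U_x$ solves the fluctuation equation up to $O(a^{9N})$, but it has the wrong boundary conditions at $K$. We correct them and read off the mass as a boundary term, as in Herring's formula for tunnel splittings [11].

We have $\operatorname{sn}''(K)=-\varepsilon$, $h_0''(K)=\tilde O(\varepsilon)$ and $h_2''(K)=-8h_2(K)+\tilde O(\rho)$. So (5) gives, up to $\tilde O(\rho^{3/2})$,
$$U_x(K)=-\frac{1-\sigma}2a\sqrt\varepsilon\cos\tau,$$
$$U_{xx}(K)=-\varepsilon+\frac{1+\sigma}2a\sqrt\varepsilon\cos\tau+\frac{\xi\Gamma a^2}{\cos\vartheta}\cos2\tau.$$
Define the correction
$$Z=\frac\varepsilon2\frac{\cosh2x}{\cosh2K}-\sigma a\sqrt\varepsilon\,\frac{\cosh x}{\cosh K}\cos\tau+\frac{\Gamma a^2\,\mathsf C(x)}{\sin\vartheta\cos\vartheta}\cos2\tau.$$

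The separation sector requires Neumann conditions, except that odd harmonics must vanish at $K$ when $\sigma=-1$. The function $U_x+Z$ meets these conditions up to $\tilde O(\rho^{3/2})$. Remove the mismatch with a smooth function of that size supported in $[K-1,K]$, and truncate to $|l|\le9N$. Call the result $v$.

We have $Z=\tilde O(\rho)$ and $W=\tilde O(a)$. Also $\operatorname{sech}^2x\cosh(jx)/\cosh(jK)=O(\varepsilon^{j/2})$ on $[0,K]$ for $j=1,2$. It follows that $P(0)v=\tilde O(\rho^{3/2})$.

Green's identity against $U_x$ now gives, with a bar denoting the $\tau$-average,
$$\begin{aligned}\langle P(0)v,v\rangle&=\overline{ZU_{xx}-Z_xU_x}\,\big|_{x=K}+\tilde O(\rho^{5/2})\\&=-\frac{\varepsilon^2}2-\frac{\sigma\varepsilon a^2}2+\frac{\xi\Gamma^2a^4}{\sin2\vartheta}+\tilde O(\rho^{5/2}).\end{aligned}$$

Let $F$ be the non-light part of $P^\flat(0)v$. Completing the square gives the exact identity
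$$\langle P(0)v,v\rangle=A(0)\,|\langle v,e\rangle|^2+\langle RF,F\rangle.$$
The last term is $\tilde O(\rho^3)$. The non-light part of $v$ equals $R(F-\langle v,e\rangle We)$, which is $\tilde O(\rho^{1/2})$. Hence
$$|\langle v,e\rangle|^2=\int_0^\infty\operatorname{sech}^4x\,dx+\tilde O(\rho^{1/2})=\frac23+\tilde O(\rho^{1/2}).$$
Together with (8), this proves (10). At $a=0$ the formula reproduces the Lamé eigenvalue $\lambda_0$ to leading order.

**Beat sector.** By time reversal, $A(0)$ is diagonal in the basis $\tilde\psi\cos\tau$, $\tilde\psi\sin\tau$. Call its entries $B_c$ and $B_s$. From (5),
$$W=12k^2a\,\psi\operatorname{sn}x\cos\tau+a^2\big[12k^2(h_0+h_2\cos2\tau)\operatorname{sn}x+6k^2\psi^2\cos^2\tau\big]+\tilde O(a^3).$$

On $[0,K]$, the products $\psi^2$, $\psi\tilde\psi$ and $\tilde\psi^2$ agree up to $O(\varepsilon)$. To this accuracy, the first term of $W$ maps the two basis vectors to $2af(1+\cos2\tau)$ and $2af\sin2\tau$. In this sector even harmonics satisfy a Dirichlet condition at $K$.

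Up to $\tilde O(\rho^{3/2})$, the scalar equation of Lemma 2 and the definition of $A(0)$ therefore give
$$\begin{aligned}\omega^2-\lambda_\psi&=3a^2\big[\tfrac32I-4Q_0-2Q_{\rm N}\big],\\B_c&=\lambda_{\tilde\psi}-\omega^2+3a^2\big[(\tfrac92I-4Q_0-2Q_{\rm N})-8Q_0-4Q_{\rm D}\big],\\B_s&=\lambda_{\tilde\psi}-\omega^2+3a^2\big[(\tfrac32I-4Q_0+2Q_{\rm N})-4Q_{\rm D}\big].\end{aligned}$$
The terms in round brackets come from $W$, and those following them from $-WRW$. Using $\lambda_{\tilde\psi}-\lambda_\psi=3\sigma\varepsilon$ and (12), we find that $B_c$ and $B_s$ are the two square brackets in (11). Equation (8) completes the proof of (a). ∎

The constants agree with the single-kink theory. If $\zeta$ is the coefficient in the amplitude equation of Barashenkov and Oxtoby [7], then $g=\frac32\operatorname{Im}\zeta$ and $b=-\frac32\operatorname{Re}\zeta$. Their numerical value corresponds to $b\approx1.28$, but we use only (9).

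### 4.3 Stability of the Dual Breathers

We may assume $|\operatorname{Re}\nu|\le\omega/2$. There are three regions.

**Large imaginary part: $|y|\ge\delta/2$.** Here $|D_{ln}(\nu)|\ge y^2-|\lambda_0|\gg\|W\|$. Thus $\|P(\nu)^{-1}\|\lesssim1$.

**Fast fluctuations: $|y|<\delta/2$ and $|\nu|>\delta$.** Every $\Omega_l$ is at distance more than $\delta/2$ from $\omega\mathbb Z$. Call $l$ resonant if $\big||\Omega_l|-\sqrt{\lambda_n}\big|<\delta/4$ for some $n\ge4$. If $l$ is not resonant, then $|D_{ln}(\nu)|\ge\delta^3$ for all $n$, including $n\le3$.

Suppose $l$ and $l'$ are resonant and $\Omega_l>0>\Omega_{l'}$. Then, for some $n,n'\ge4$,
$$\big|\sqrt{\lambda_n}+\sqrt{\lambda_{n'}}-(l-l')\omega\big|<\delta/2.$$
By (3) and Lemma 1, this forces $l-l'\ge N$. We can therefore choose $l_+=l_-+N$, with $\Omega_{l_-}<0<\Omega_{l_+}$ and no resonant harmonic strictly between them.

Apply Lemma 4 with $\mathcal F$ equal to all the intermediate sites. The two diagonal blocks have inverses $\lesssim1/|y|$, and their coupling is $\lesssim a^N$. Hence $\|P(\nu)^{-1}\|\lesssim1/|y|$ whenever $|y|\ge\gamma^{-C}a^N$.

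**Slow fluctuations: $|\nu|\le\delta$.** Apply Lemma 4 with $l_\pm=\pm(9N+1)$, and with $\mathcal F$ equal to the intermediate non-light sites. The couplings among $\mathcal H_+$, $\mathcal H_-$ and the light sites are $\lesssim a^{9N}$. For $|y|\ge a^N$ we can eliminate $\mathcal H_\pm$ as well. This leaves the analytic matrix
$$A(\nu)+\tilde O(a^{17N}),\tag{13}$$
which is singular exactly at the Floquet exponents.

*Proof of (b).* Suppose $\nu_*^2\le-4a^{2N}$. The disc of radius $a^N$ about $-i|\nu_*|$ lies in $|y|\ge a^N$. On its boundary, (8) gives $|\det A|\ge a^{2N}$. By Rouché's theorem, the determinant of (13) has a zero inside. ∎

*Proof of (c).* Now $\nu_*^2\ge-a^{8N}$ in all four sectors. For $|y|\ge a^N$, (8) shows that the determinant of (13) has modulus at least $y^2/4$. Combining the three regions gives
$$\|P(\nu)^{-1}\|\lesssim1+y^{-2}\qquad\text{for }|y|\ge\gamma^{-C}a^N.\tag{14}$$
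In particular there are no Floquet exponents in this range. ∎

*Proof of (d).* Let $T=a^{1/2-N}$ and $\mathsf L=\partial_t^2+H+W(x,\omega t)$. We first show that $\mathsf Lz=F$ implies
$$\sup_{[0,T]}\|(z,z_t)\|_{H^1\times L^2}\lesssim T^3\Big(\|(z,z_t)(0)\|_{H^1\times L^2}+\sup_{[0,T]}\|F\|_{L^2}\Big).\tag{15}$$
A cutoff on a unit time interval moves the data into $F$. We may then take $z=F=0$ for $t<0$, and $F=0$ for $t>T$.

With $T_0=2\pi/\omega$, define $\hat z=\sum_me^{-i\nu(t+mT_0)}z(t+mT_0)$, and define $\hat F$ likewise. For sufficiently negative $y$ the series converges and $P(\nu)\hat z=\hat F$. The function $e^{i\nu t}\hat z$ is a power series in $e^{-i\nu T_0}$, and by (14) it continues analytically to $y\le-1/T$. Parseval's identity on $y=-1/T$ gives the space-time estimate
$$\|e^{-t/T}z\|_{L^2}\lesssim T^2\|F\|_{L^2}.$$
Now treat the potential term as a source in the energy inequality for $\partial_t^2-\partial_x^2+4$. This yields (15).

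Since $A(M)=0$, the operator $P^\flat(M)$ has the null vector $v_*=e-RWe$. The weighted bound in the proof of Lemma 4 shows that its $l$-th harmonic is $\lesssim a^{|l|}$. So $P(M)v_*=\tilde O(a^{9N})$, and the equation bounds $v_*$ in $H^2$.

Write the solution as $U_\beta+z$. While $\|z\|_{H^1}\le a^{5N}$, we have
$$\|\mathsf Lz\|_{L^2}\lesssim a^{9N}+\beta^2+\|z\|_{H^1}^2\lesssim a^{8N}.$$
Then (15) improves the bound on $(z,z_t)$ to $\tilde O(a^{5N+3/2})$. A continuity argument finishes the proof. ∎

### 4.4 Dynamical Classification of Regimes

Throughout this subsection $K$ is large and $N$-good. By Lemma 3, each regime also contains exact periodic solutions.

#### 4.4.1 Unstable breathers

If $|\sin2\vartheta|\ge1/2$ and $a^2\le\varepsilon/2$, then $M^2<-\varepsilon^2/4$ on both branches. The static instability survives.

If $\sigma=+1$ and $\sin2\vartheta<0$, all three terms of (10) are negative. So for half of all lengths, the in-phase breather is unstable at every amplitude in our range. The growing mode is even in $x$, and cannot be seen in an evolution that preserves the odd symmetry of the data.

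#### 4.4.2 Antiphase breathers: an exponential hierarchy

Let $\sigma=-1$, $|\sin2\vartheta|\ge1/2$ and $s=a^2/\varepsilon\in[\frac32,\frac52]$. Then $|\cot\vartheta|\le4$. By (9), both brackets in (11) are at most $-0.4\varepsilon$, so $M_b^2>0$.

Moreover, $M^2/\varepsilon^2$ differs from $\frac34(s-1)$ by at most $0.14s^2+o(1)$. It therefore lies between $0.05$ and $2.1$. Parts (c) and (d) of the theorem apply, and the physical mass satisfies
$$\boxed{\;e^{-m_0L/4}<\frac m{m_0}<12\,e^{-m_0L/4}.\;}$$

The allowed lengths have asymptotic density $2/3$. The amplitude window keeps the same relative width as the hierarchy grows, and no delicate cancellation occurs in (10). Since $M\asymp a^2$ and $N$ is arbitrary, the time in (d) exceeds any prescribed power of $m_0/m$.

#### 4.4.3 In-phase breathers: binding by radiation

Let $\sigma=+1$, $0<\vartheta\bmod\pi<1/60$ and $a^2\ge\varepsilon$. By (9), $g\cot\vartheta>b+0.1$ and $g/\sin2\vartheta>2$. Hence $M_b^2>0$ and $M^2>a^4/2$.

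In these windows of length, the breather with the symmetry of [1] satisfies (c) and (d) for all $\sqrt\varepsilon\le a\le e^{-\sqrt K}$. The force quadratic in $a$ is destabilizing here, so the stabilization is entirely due to radiation. For $a^2\gg\varepsilon$ the mass is $M\simeq a^2\sqrt{g/\sin2\vartheta}$.

### 4.5 Comparison with Curvature Cancellation

In [1], small masses are attributed to the vanishing of $\langle V''\rangle/|\mu|^2=3\langle\phi^2\rangle/\phi_v^2-1$, driven by the divergence of the period at the barrier. For spatially uniform orbits this divergence has a different effect. The time spent per period outside any fixed neighborhood of $\phi=0$ stays bounded. Hence $\langle\phi^2\rangle\to0$, and the ratio tends to $-1$ rather than $0$.

For the dual breathers, (5) gives the space-time average
$$\langle V''\rangle/|\mu|^2=2-3/K+\tilde O(\rho).$$
This tends to its vacuum value while $m/m_0$ tends to zero. The averaged curvature therefore does not determine the light mass.

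## 5 Conclusion

Dual breathers of the $\phi^4$ equation can generate a real, exponentially small mass. We have constructed them, obtained their light masses (10) and (11) with error bounds, and shown that these two numbers control stability. The light mode persists in the nonlinear evolution for an open set of initial data and a set of lengths of positive density.

The results are asymptotic in $L$ and require a small amplitude. They do not cover the length $L=8$ or the barrier-overflow regime simulated in [1]. Stability is proved up to growth rates $\tilde O(a^N)$, and nonlinearly for long finite times in a neighborhood whose radius is a power of $a$. The mass is that of a classical scalar mode, and we draw no conclusion about neutrinos or chirality.
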